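\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\na}{\nabla_{\!\ep}}
\newcommand{\vr}{\varrho}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\he}{\hat\eta}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
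\newcommand{\cV}{\mathcal{V}}

\title[Transverse stability of solitary water waves]{A short proof of the transverse linear stability of small solitary gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rousset and Sun proved that small line solitary waves of the gravity water-waves system are linearly asymptotically stable under transverse perturbations, in exponentially weighted spaces and modulo a continuous family of resonant modes. We give a short proof of their theorem. One energy estimate, written in the fluid domain and valid at all frequencies, shows that the linearized operator is strictly dissipative up to a perturbation of fixed finite rank. The spectral problem is then governed by a finite determinant, which converges to that of the KP-II equation by weak compactness. The proof needs no frequency decomposition, no pseudodifferential calculus and no earlier stability theorem for solitary waves.
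\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider an irrotational perfect fluid in three dimensions, lying above a flat bottom and moving under gravity without surface tension. We work in a frame travelling at speed $c$ in the $x$ direction, and we take the depth at rest and $c$ as units. The surface elevation $\zeta(t,x,y)$ and the surface value $\varphi(t,x,y)$ of the velocity potential satisfy
\begin{equation}\label{ww}
\left\{\begin{aligned}
\p_t\zeta&=\p_x\zeta+G[\zeta]\varphi,\\
\p_t\varphi&=\p_x\varphi-\frac12|\nabla\varphi|^2+\frac{(G[\zeta]\varphi+\nabla\varphi\cdot\nabla\zeta)^2}{2(1+|\nabla\zeta|^2)}-\gamma\zeta .
\end{aligned}\right.
\end{equation}
Here $\gamma$ is the inverse square of the Froude number. The Dirichlet--Neumann operator is $G[\zeta]\varphi=(\p_z\Phi-\nabla\zeta\cdot\nabla\Phi)|_{z=\zeta}$, where $\Phi$ is harmonic in $\{-1<z<\zeta\}$, equals $\varphi$ on the surface and satisfies $\p_z\Phi=0$ on the bottom.

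Solitary waves of \eqref{ww} were constructed by Friedrichs and Hyers \cite{FH} and by Beale \cite{Beale}, among others. Their stability is not accessible to the usual variational methods, because the energy-momentum functional is strongly indefinite. One uses instead the exponential weights of Pego and Weinstein \cite{PW}, which express that the wave outruns small disturbances. In this setting, Pego and Sun \cite{PS} proved that small waves are linearly asymptotically stable under perturbations independent of $y$.

For perturbations depending on $y$, the answer depends on the long-wave model. With strong surface tension the model is KP-I, and the wave is unstable \cite{RT}. Without surface tension it is KP-II, whose line soliton is stable by the work of Alexander, Pego and Sachs \cite{APS} and of Mizumachi \cite{Miz}. Mizumachi and Shimabukuro \cite{MS} transferred linear stability from KP-II to the Benney--Luke equation, and Rousset and Sun \cite{RS} then obtained it for the full system \eqref{ww}. Analogous results have since been proved for the Euler--Poisson system \cite{RS2} and for Fermi--Pasta--Ulam lattices \cite{Ya}. The purpose of this paper is to give a simpler proof of the theorem of \cite{RS}, for which we know of no proof other than the original one.

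\subsection{The solitary waves}
Let $\Theta(x)=\sech^2(\sqrt3\,x/2)$ be the KdV soliton. We use the following form of the existence theorem.

\begin{thm}[\cite{Beale}; {\cite[Section 5]{PS}}]\label{thm-wave}
Let $\gamma=1-\ep^2$ with $\ep>0$ small. Then \eqref{ww} has a stationary solution $(\zeta_c,\varphi_c)(x)$ whose elevation, and whose horizontal and vertical velocities $v_c$, $Z_c$ at the surface, are of the form
\[
\zeta_c(x)=\ep^2\theta_\ep(\ep x),\qquad v_c(x)=\ep^2v_\ep(\ep x),\qquad Z_c=-(1-v_c)\zeta_c' .
\]
The functions $\theta_\ep$, $v_\ep$ are real and even. They and their first four derivatives are bounded by $Ce^{-|x|}$ uniformly in $\ep$, and both converge to $\Theta$ in $W^{1,\infty}(\R)$ as $\ep\to0$.
\end{thm}

In \cite{PS} the convergence is proved in a conformal coordinate, in every Sobolev space and with any exponential rate below $\sqrt3$. The statement above follows on returning to the variable $x$.

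\subsection{Linearization about the wave and statement of the results}
Set $d_c=1-v_c$ and $w_c=\gamma-d_cZ_c'$. If $(\zeta,\varphi)$ now denotes the perturbation, the linearization of \eqref{ww} in the unknown $V=(\zeta,\varphi-Z_c\zeta)$ is
\[
\p_tV=LV,\qquad L=\begin{pmatrix}\p_x(d_c\,\cdot)&G[\zeta_c]\\-w_c&d_c\p_x\end{pmatrix};
\]
see \cite{PS,RS}. We write $L(\eta)=e^{-iy\eta}Le^{iy\eta}$ for the operator at transverse frequency $\eta$. Differentiating the stationary equations in $x$ gives
\begin{equation}\label{transl}
L(0)(\zeta_c',v_c)=0 .
\end{equation}

Let $H^s_a=e^{-ax}H^s$ and $L^2_a=H^0_a$. As in \cite{RS}, $L(\eta)$ has domain $H^1_a\times H^{3/2}_a$ and acts on $Y_{a,\eta}=L^2_a(\R)\times H^{1/2}_a(\R)$, with the norm
\[
\|V\|_{Y_{a,\eta}}^2=\|V_1\|_{L^2_a}^2+\big\|(1-\p_x^2+\eta^2)^{-1/4}(\p_x,\eta)V_2\big\|_{L^2_a}^2 .
\]
The space $X_a$ of functions of $(x,y)$ has the norm $(\int\|\mathcal F_yV(\cdot,\eta)\|^2_{Y_{a,\eta}}\dd\eta)^{1/2}$. On $X_a$ we take the closed realization of $L$, that is, the direct integral of the operators $L(\eta)$.

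The first statement describes the resonant modes. It contains \cite[Theorem 1.2]{RS}.

\begin{thm}\label{thm-modes}
Let $0<\al<1$ and $a=\al\ep$. There are $b,\he_1,\ep_1>0$ such that, for $0<\ep\le\ep_1$ and $|\eta|\le\ep^2\he_1$, the spectrum of $L(\eta)$ in $\{\Re\lambda\ge-b\ep^3\}$ consists of two eigenvalues $\lambda(\pm\eta)$, counted with algebraic multiplicity. They satisfy $|\lambda(\pm\eta)|<b\ep^3/4$. The eigenvalue $\lambda(\eta)$ and a corresponding eigenvector $V(\cdot,\eta)$ are analytic in $\eta$, are conjugated by $\eta\mapsto-\eta$, and have the expansions
\[
\lambda(\eta)=i\lambda_1\eta-\lambda_2\eta^2+O(\eta^3),\qquad V(\cdot,\eta)=V^1+i\lambda_1\eta V^2+O(\eta^2)
\]
for fixed $\ep$. The constants $\lambda_1,\lambda_2$ are positive, with $\lambda_1/\ep\to1/\sqrt3$ and $\ep\lambda_2\to2/(3\sqrt3)$ as $\ep\to0$. The adjoint of $L(\eta)$ for the $L^2$ pairing has the eigenvector $(V_2,V_1)(-x,-\eta)$, with eigenvalue $\lambda(-\eta)$.
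\end{thm}

For $\eta_0\le\ep^2\he_1$, let $\mathbb P(\eta_0)$ act at frequency $\eta$ as the spectral projection of $L(\eta)$ for these two eigenvalues if $|\eta|\le\eta_0$, and as zero otherwise. This is the projection that \cite{RS} writes in terms of a basis and a dual basis. Put $\mathbb Q(\eta_0)=\Id-\mathbb P(\eta_0)$. The main result is the following; it is \cite[Theorem 1.4 and Corollary 1.5]{RS}, where $\al<\sqrt3/4$ is assumed.

\begin{thm}\label{thm-main}
Let $0<\al<1$, $a=\al\ep$ and $0<\he_0<\he_1$. There are $\ep_0,\beta_0,C>0$ such that the following holds for $0<\ep\le\ep_0$, with $\mathbb Q=\mathbb Q(\ep^2\he_0)$. If $\Re\lambda\ge-\beta_0\ep^3$, then $\lambda-L$ is invertible on $\mathbb QX_a$ and
\begin{equation}\label{res}
\|(\lambda-L)^{-1}\|_{B(\mathbb QX_a)}\le C\ep^{-3}.
\end{equation}
Moreover, $L$ generates a strongly continuous semigroup on $X_a$, and
\begin{equation}\label{sg}
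\|e^{tL}\mathbb Q\|_{B(X_a)}\le Ce^{-\beta_0\ep^3t},\qquad t\ge0 .
\end{equation}
\end{thm}

\begin{rmk}
The statement in \cite{RS} writes the right side of \eqref{res} as a constant $C_0$, while the estimates proved there (Propositions 3.1 and 4.2) are of order $\ep^{-3}$. This factor cannot be removed. Indeed, $\mathbb Q$ is the identity at frequencies $\ep^2\he_0<|\eta|\le\ep^2\he_1$, where $L(\eta)$ has an eigenvalue of size $O(\ep^3)$. Spectral stability in the unweighted space is deduced from \eqref{sg} in \cite[Section 5]{RS}; we do not repeat that deduction.
\end{rmk}

\subsection{Outline of the proof}
The proof in \cite{RS} treats three ranges of $\eta$ separately and subdivides two of them according to the longitudinal frequency. It uses a parametrix for the Dirichlet--Neumann operator, a pseudodifferential diagonalization and three energy functionals. The resonant modes are built by a Lyapunov--Schmidt reduction, and their projection is compared with that of KP-II in order to apply the estimates of \cite{Miz}. We replace these arguments by two steps.

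\smallskip
$\bullet$ \textbf{One energy estimate.} We measure the kinetic energy by the weighted Dirichlet integral over the fluid, so that the symbol of $G[\zeta_c]$ is never needed. The weight produces a damping term and a flux term, the product of the pressure and the horizontal velocity. After completing a square, it remains to compare the $L^2$ norms of the pressure on the surface and in the fluid. One integration by parts does this. The resulting dissipation controls the distance from the solution to a right-moving long wave, and also the $H^1$ norm of the profile of that wave. The errors are localized and of lower order, so they can be removed by an operator of fixed finite rank.

\smallskip
$\bullet$ \textbf{A finite determinant.} The resolvent is now controlled by a matrix of fixed size, whose entries are pairings with test functions. Passing to the KP-II limit in the sense of distributions is therefore enough to make this matrix converge, uniformly in the spectral parameter and in $\eta$. The zeros of the limiting determinant are explicit, and Rouch\'e's theorem concludes the proof.

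\smallskip
Several of these ideas have precedents. Combining a monotonicity formula with compactness is the method of Martel and Merle \cite{MM}. Weighted energy-flux estimates are used for the Benney--Luke equation in \cite{MPQ}. Flux identities in the fluid domain, involving a harmonic extension of the elevation, appear in the Morawetz inequality of \cite{AIT}. Writing a linearized operator as a dissipative one plus one of finite rank is a known device; see for instance \cite{MRRS}. Eigenvalues are counted in the long-wave limit by an operator-valued Rouch\'e theorem in \cite{PS}. Our contribution is the estimate of Proposition \ref{prop-energy}, and the observation that it reduces the theorem to a weak limit.

\medskip
\textbf{Organization of the paper.} Section \ref{sec-scaling} introduces the long-wave variables. The energy estimate is proved in Section \ref{sec-energy}, and the determinant is studied in Section \ref{sec-det}. Theorems \ref{thm-modes} and \ref{thm-main} are proved in Section \ref{sec-proofs}. The appendix solves the KP-II eigenvalue problem.

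\section{The linearized operator in the long-wave scaling}\label{sec-scaling}

From now on $\al\in(0,1)$ is fixed and $\ep$ is small in terms of $\al$. Unless stated otherwise, the constants $C,\kappa>0$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $\al$.

\subsection{Scaling and energy norm}
Write
\[
V(x)=\big(u(\ep x),\ep^{-1}\phi(\ep x)\big),\qquad \lambda=\ep^3\La,\qquad \eta=\ep^2\he,\qquad\sigma=\he^2 .
\]
We rename $\ep x$ as $x$ and measure $z$ from the bottom. The fluid domain becomes $\Om=\{0<z<h(x)\}$, and the coefficients become
\[
h=1+\ep^2\theta_\ep,\qquad d=1-\ep^2v_\ep,\qquad w=1-\ep^2+\ep^4d(d\theta_\ep')' .
\]
Let $\vr=\sech x$. By Theorem \ref{thm-wave}, the functions $h-1$, $d-1$, their first two derivatives, and $w'$ are all $O(\ep^2\vr)$. The operator $\ep^{-3}L(\eta)$ becomes
\begin{equation}\label{defA}
A=A_\ep(\sigma)=\frac1{\ep^2}\begin{pmatrix}\p_x(d\,\cdot)&\cG\\-w&d\p_x\end{pmatrix},
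\qquad \cG\phi=(\ep^{-2}\Phi_z-h'\Phi_x)|_{z=h},
\end{equation}
acting on $U=(u,\phi)\in H^1_\al\times H^{3/2}_\al$. Here $\Phi=\cH\phi\in H^1_\al(\Om)$ solves
\begin{equation}\label{ell}
\Phi_{xx}-\ep^2\sigma\Phi+\ep^{-2}\Phi_{zz}=0,\qquad \Phi|_{z=h}=\phi,\qquad\Phi_z|_{z=0}=0 .
\end{equation}

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $L^2_\al(\R)$, and add a subscript $\Om$ for $L^2_\al(\Om)$. Functions of $x$ are also regarded as functions on $\Om$. Set
\[
\na=(\p_x,\ \ep\sqrt\sigma,\ \ep^{-1}\p_z),\qquad \bfe=(1,0,0),\qquad \cV=\{\Psi\in H^1_\al(\Om):\Psi|_{z=h}=0\}.
\]
On $L^2_\al(\R)$ the operator $\p_x$ has symbol $i\xi-\al$, so $\p_x^{-1}$ is bounded. Using this on the lines $z<1/2$, and integrating in $z$, we get
\begin{equation}\label{P1}
\|\Psi\|_\Om+\|\Psi|_{z=h}\|\lesssim\|\Psi_x\|_\Om+\|\Psi_z\|_\Om,\qquad \Psi\in H^1_\al(\Om).
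\end{equation}
Integration in $z$ alone gives
\begin{equation}\label{P2}
\|\Psi\|_\Om\le2\ep\|\na\Psi\|_\Om,\qquad\Psi\in\cV .
\end{equation}
The weak form of \eqref{ell} is $\cE(\Phi,\Psi)=0$ for all $\Psi\in\cV$, where
\[
\cE(\Phi,\Psi)=\int_\Om\na\Phi\cdot\na(e^{2\al x}\overline\Psi)=\langle\na\Phi,\na\Psi\rangle_\Om+2\al\langle\Phi_x,\Psi\rangle_\Om .
\]

\begin{lem}\label{lem-ext}
For $\sigma\ge0$ and $\phi\in H^{1/2}_\al$, problem \eqref{ell} has a unique solution in $H^1_\al(\Om)$, and
\begin{equation}\label{norms}
\|\na\cH\phi\|_\Om^2\approx\int_\R\frac{m^2}{1+\ep m}\,\big|\widehat{e^{\al x}\phi}(\xi)\big|^2\dd\xi,\qquad m=(\xi^2+\al^2+\ep^2\sigma)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
For $\Psi\in\cV$, the last term of $\cE$ is at most $4\ep\|\na\Phi\|_\Om\|\na\Psi\|_\Om$ by \eqref{P2}. So $\cE$ is coercive on $\cV$. The Lax--Milgram lemma gives existence and uniqueness, and also $\|\na\cH\phi\|_\Om\lesssim\|\na\tilde\Phi\|_\Om$ for every extension $\tilde\Phi$ of $\phi$. Hence the left side of \eqref{norms} is comparable to $\inf\|\na\tilde\Phi\|^2_\Om$. The change of variable $z\mapsto z/h$ alters this infimum by a bounded factor. On the flat strip, the Fourier transform in $x$ shows that it equals $\int\ep^{-1}m\tanh(\ep m)|\widehat{e^{\al x}\phi}|^2\dd\xi$.
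\end{proof}

The same coercivity holds with the weight $1+e^{2\al x}$, so $\cH\phi$ is the usual extension when $\phi$ also lies in $H^{1/2}$. By elliptic regularity, $\cH$ maps $H^{3/2}_\al$ to $H^2_\al(\Om)$, and $\cG$ maps $H^s_\al$ to $H^{s-1}_\al$ for $\frac12\le s\le\frac32$. We need these two mapping properties only for fixed $\ep$ and $\sigma$. Green's formula reads
\begin{equation}\label{green}
\langle\cG\phi,\Psi|_{z=h}\rangle=\cE(\cH\phi,\Psi),\qquad\Psi\in H^1_\al(\Om).
\end{equation}

Let $Y$ be the space $L^2_\al\times H^{1/2}_\al$ with the Hilbert norm
\[
\|U\|_Y^2=\langle wu,u\rangle+\|\na\cH\phi\|_\Om^2 .
\]
By \eqref{norms}, $\|U\|_Y^2\approx\ep\|V\|_{Y_{a,\eta}}^2$. Operator norms on $Y$ and on $Y_{a,\eta}$ are therefore equivalent, uniformly in $\ep$ and $\eta$.

\subsection{The KP-II operator}
The limit of $A_\ep(\sigma)$ will be
\[
A_0(\sigma)g=\tfrac12\big(g'-\tfrac13g'''-3(\Theta g)'+\sigma\p_x^{-1}g\big),
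\]
acting on $L^2_\al$ with domain $H^3_\al$. With $k=i\xi-\al$, the symbol of its constant-coefficient part satisfies
\begin{equation}\label{symb}
\tfrac12\Re\big(k-\tfrac13k^3+\sigma k^{-1}\big)\le-\tfrac\al2\big(1-\tfrac13\al^2+\xi^2\big)<-\tfrac\al3 .
\end{equation}
Since $\Re\langle(\Theta g)',g\rangle=\langle(\frac12\Theta'-\al\Theta)g,g\rangle$, it follows that
\begin{equation}\label{KPenergy}
\Re\langle A_0(\sigma)g,g\rangle\le-\kappa(\|g\|^2+\|g'\|^2)+C\|\vr g\|^2,\qquad\sigma\ge0 .
\end{equation}
The next lemma is known \cite{APS,Miz,PW}. A direct proof is given in Appendix \ref{app}.

\begin{lem}\label{lem-KP}
Let $\La_0(\he)=\frac{i\he}{\sqrt3}\sqrt{1+4i\he/3}$ for $\he\in\R$, with the principal square root. Every eigenvalue of $A_0(\he^2)$ in $\{\Re\La\ge-\al/3\}$ is geometrically simple and is one of $\La_0(\pm\he)$. Both numbers are eigenvalues when $\he$ is small. The eigenvalue $0$ of $A_0(0)$ has algebraic multiplicity two.
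\end{lem}

Note that $\Re\La_0(\he)$ is negative for $\he\ne0$ and tends to $-\infty$ as $|\he|\to\infty$.

\section{Energy estimate for all transverse frequencies}\label{sec-energy}

To $U=(u,\phi)$ in the domain of $A$ we associate
\[
\Phi=\cH\phi,\qquad f=wu,\qquad q=\cH f,\qquad g(x)=2\int_0^{1/2}q(x,z)\dd z .
\]
To leading order $q$ is the perturbation of the pressure, and $g$ will be the long-wave profile. Define
\[
N(U)^2=\|g\|^2+\|g'\|^2+\ep^{-2}\|f-g\|^2+\ep^{-2}\|\na\Phi-g\bfe\|_\Om^2 .
\]
Clearly $\|U\|_Y\lesssim N(U)$. This section is devoted to the following estimate.

\begin{prop}\label{prop-energy}
For all small $\ep>0$ and all $\sigma\ge0$,
\[
\Re(AU,U)_Y\le-\kappa N(U)^2+C\|\vr g\|^2 .
\]
\end{prop}

It follows from two lemmas, proved in the next two subsections. The first is the energy balance.

\begin{lem}\label{lem-flux}
With $\mathcal R=\|U\|_Y(\|\vr u\|+\|\vr\na\Phi\|_\Om)$, one has
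\[
\Re(AU,U)_Y=-\frac\al{\ep^2}\Big(\|\na\Phi-q\bfe\|_\Om^2+\langle wu,u\rangle-\|q\|_\Om^2\Big)+O(\mathcal R).
\]
\end{lem}

The second compares the pressure in the fluid with its trace.

\begin{lem}\label{lem-press}
Let $f\in H^{1/2}_\al$, and let $q$, $g$ be as above. Put $\omega=h^2-z^2$ and $I=\|\omega^{1/2}\na q\|_\Om^2$. Then $\|q\|_\Om\le2\|f\|$, and
\begin{gather}
\ep^{-2}\big(\langle hf,f\rangle-\|q\|_\Om^2\big)\ge(1-\al)I-(\al+C\ep^2)\|f\|^2,\label{press1}\\
\|g'\|^2+\ep^{-2}\|q-g\|_\Om^2+\ep^{-2}\|f-g\|^2\lesssim I.\label{press2}
\end{gather}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop-energy}]
We have $\langle wu,u\rangle=\langle w^{-1}f,f\rangle$ and $w^{-1}=h+\ep^2+O(\ep^2\vr+\ep^4)$. The positive term $\ep^2$ comes from $\gamma<1$. By Lemma \ref{lem-flux} and \eqref{press1},
\[
\Re(AU,U)_Y\le-\al\Big(\ep^{-2}\|\na\Phi-q\bfe\|_\Om^2+\tfrac{1-\al}2\big(I+\|f\|^2\big)\Big)+C\mathcal R .
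\]
The expression in large parentheses is $\gtrsim N(U)^2$, by \eqref{press2} and $\|g\|\lesssim\|q\|_\Om\lesssim\|f\|$. Finally $\mathcal R\lesssim N(U)(\|\vr g\|+\ep N(U))$, and Young's inequality ends the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem-flux}}
By \eqref{defA},
\begin{equation}\label{four}
\ep^2(AU,U)_Y=\langle(du)',wu\rangle+\langle\na\cH(d\phi'),\na\Phi\rangle_\Om+\langle\cG\phi,f\rangle-\langle\na q,\na\Phi\rangle_\Om .
\end{equation}
An integration by parts shows that the first term has real part $-\al\langle wu,u\rangle+O(\ep^2\mathcal R)$. By \eqref{green} with $\Psi=q$, the last two terms together have real part $2\al\Re\langle\Phi_x,q\rangle_\Om$.

For the second term, we extend $d\p_x$ to the vector field
\[
T=d\Big(\p_x+\frac{zh'}h\p_z\Big).
\]
It is tangent to both boundaries of $\Om$, its divergence is $O(\ep^2\vr)$, and $T\Phi|_{z=h}=d\phi'$. In particular $\int_\Om TF=O(\ep^2\int_\Om\vr|F|)$ for $F\in W^{1,1}(\Om)$. Differentiating the coefficients of $T$ gives $|\na T\Xi-T\na\Xi|\lesssim\ep^2\vr|\na\Xi|$ for any function $\Xi$, so that
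\begin{equation}\label{comm}
\na T\Phi\cdot\na\Xi+\na\Phi\cdot\na T\Xi=T(\na\Phi\cdot\na\Xi)+O\big(\ep^2\vr|\na\Phi||\na\Xi|\big).
\end{equation}
We use this identity twice. First take $\Xi=\overline\Phi$, multiply by $e^{2\al x}$ and integrate:
\begin{equation}\label{transp}
\Re\langle\na T\Phi,\na\Phi\rangle_\Om=-\al\|\na\Phi\|_\Om^2+O(\ep^2\mathcal R).
\end{equation}
Next take $\Xi=e^{2\al x}\overline\Psi$, where $\Psi$ is smooth, has bounded support and vanishes near $z=h$. Then $T\Xi$ also vanishes there, so $\int_\Om\na\Phi\cdot\na T\Xi=0$ by the equation for $\Phi$. Integrating \eqref{comm} and using \eqref{P2}, we obtain
\[
|\cE(T\Phi,\Psi)|\lesssim\ep^2\|\vr\na\Phi\|_\Om\|\na\Psi\|_\Om .
\]
By density this holds for all $\Psi\in\cV$. The function $r=T\Phi-\cH(d\phi')$ lies in $\cV$ and satisfies $\cE(r,r)=\cE(T\Phi,r)$. Hence $\|\na r\|_\Om\lesssim\ep^2\|\vr\na\Phi\|_\Om$, and we may replace $T\Phi$ by $\cH(d\phi')$ in \eqref{transp}.

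Altogether, the real part of \eqref{four} is $-\al(\|U\|_Y^2-2\Re\langle\Phi_x,q\rangle_\Om)+O(\ep^2\mathcal R)$. Completing the square gives the lemma. \qed

\subsection{Proof of Lemma \ref{lem-press}}
Let $\tilde g$ be either $0$ or $g$, and put $p=q-\tilde g$. Since $\omega p\in\cV$, we have $\Re\cE(q,\omega p)=0$. We expand this relation, using $\omega_z=-2z$, $q_z=p_z$ and
\[
2\Re\int_0^hz\,p_z\overline p\dd z=h|f-\tilde g|^2-\int_0^h|p|^2\dd z .
\]
The result is
\begin{equation}\label{tors}
\ep^{-2}\big(\|h^{1/2}(f-\tilde g)\|^2-\|p\|_\Om^2\big)=\Re\langle\omega\na q,\na p+2\al p\bfe\rangle_\Om+2\Re\langle q_x,hh'p\rangle_\Om .
\end{equation}
In the last term, write $2\Re(q_x\overline p)=\p_x|p|^2+2\Re(\tilde g'\overline p)$ and integrate by parts. Since $h'$ and $h''$ are $O(\ep^2)$, this term is
\[
O(\ep^2)\big(\|p\|_\Om^2+\|f-\tilde g\|^2+\|\tilde g'\|^2\big).
\]

Take first $\tilde g=0$. We have $2|\langle\omega q_x,q\rangle_\Om|\le I+(1+C\ep^2)\|q\|_\Om^2$, so \eqref{tors} gives
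\[
\ep^{-2}\big(\langle hf,f\rangle-\|q\|_\Om^2\big)\ge(1-\al)I-(\al+C\ep^2)\|q\|_\Om^2-C\ep^2\|f\|^2 .
\]
This implies $\|q\|_\Om^2\le(1+C\ep^2)\|f\|^2$, and then \eqref{press1}.

Take next $\tilde g=g$. As $\omega\ge1/2$ for $z<1/2$, we have $\|\na g\|_\Om^2\lesssim I$, and in particular $\|g'\|^2\lesssim I$. For $0<z_0<1/2$, the Cauchy--Schwarz inequality gives
\[
|q(x,z)-q(x,z_0)|^2\le\Big|\int_{z_0}^z\frac{\mathrm{d}s}{h^2-s^2}\Big|\int_0^h\omega|q_z|^2\dd z .
\]
The first factor has only a logarithmic singularity at $z=h$. Averaging in $z_0$ and integrating over $\Om$, we find $\|q-g\|_\Om^2\lesssim\|\omega^{1/2}q_z\|_\Om^2\le\ep^2I$. The right side of \eqref{tors} is therefore $O(I+\ep^2\|f-g\|^2)$. It follows that $\|f-g\|^2\lesssim\ep^2I$, which completes \eqref{press2}. \qed

\section{Reduction to a determinant and KP-II approximation}\label{sec-det}

It is convenient to include the case $\ep=0$ in the notation. In that case $U=g=f$ is a scalar function, $Y=L^2_\al$ has the inner product $2\langle\cdot,\cdot\rangle$, and $N(g)^2=\|g\|^2+\|g'\|^2$. By \eqref{KPenergy}, Proposition \ref{prop-energy} then holds for $\ep=0$ as well.

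\subsection{A correction of finite rank}
Given real functions $e_1,\dots,e_n\in C_c^\infty(\R)$, define $J=J_\ep:\C^n\to Y$ by
\[
J_\ep\bfc=\Big(\sum_j c_je_j,\ 0\Big)\quad(\ep>0),\qquad J_0\bfc=\frac12\sum_j c_je_j .
\]
In both cases $J^*U=(\langle f,e_j\rangle)_{1\le j\le n}$. Neither $J$ nor $J^*$ depends on $\sigma$.

\begin{prop}\label{prop-diss}
One can choose $n$, $e_1,\dots,e_n$ and $b\in(0,\al/3]$, depending only on $\al$, so that the following holds for all small $\ep\ge0$ and all $\sigma\ge0$. The operator $B=A-JJ^*$ is maximal dissipative on $Y$. Its resolvent $R=R_\ep(\La,\sigma)=(\La-B)^{-1}$ exists for $\Re\La\ge-b$, and
\begin{equation}\label{Rbound}
\|RF\|_Y\lesssim N(RF)\lesssim\|F\|_Y .
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa$, $C$ be the constants of Proposition \ref{prop-energy}, and let $(\tilde e_j)$ be an orthonormal basis of $L^2_\al$ made of real test functions. Multiplication by $\vr$ is compact from $H^1_\al$ to $L^2_\al$. So, for $n$ large enough,
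\[
C\|\vr g\|^2\le\frac\kappa4\big(\|g\|^2+\|g'\|^2\big)+C\sum_{j\le n}|\langle g,\vr\tilde e_j\rangle|^2,\qquad g\in H^1_\al .
\]
Put $e_j=\sqrt{2C}\,\vr\tilde e_j$. Since $\|f-g\|\le\ep N(U)$, Proposition \ref{prop-energy} gives $\Re(BU,U)_Y\le-\frac\kappa2N(U)^2$ for small $\ep$. Choose $b$ so that $b\|U\|_Y^2\le\frac\kappa4N(U)^2$. Then
\[
\tfrac\kappa4N(U)^2\le\|(\La-B)U\|_Y\|U\|_Y,\qquad\Re\La\ge-b .
\]
This is \eqref{Rbound} as an a priori estimate. The half-plane being connected, it remains to show that $\La-B$ is onto for one value of $\La$.

Fix $\ep>0$ and $\sigma$. For the standard norm of $L^2_\al\times H^{1/2}_\al$, the Fourier multiplier $\ep^{-2}\p_x$ is maximal dissipative and has the same domain as $B$. The difference $B-\ep^{-2}\p_x$ is bounded relative to it, with relative bound $O(\ep^2)$. Indeed, $d-1=O(\ep^2)$ in $W^{1,\infty}$, while the off-diagonal entries $\cG:H^1_\al\to L^2_\al$ and $w:H^{1/2}_\al\to H^{1/2}_\al$ cost only half a derivative. A Neumann series thus inverts $\La-B$ for large real $\La$. For $\ep=0$ we argue in the same way, starting from the constant-coefficient part of $A_0$.
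\end{proof}

In particular $A=B+JJ^*$ generates a strongly continuous semigroup, with
\begin{equation}\label{growth}
\|e^{tA}\|_{B(Y)}\le e^{Ct}.
\end{equation}
On the set $\Pi=\{\Re\La\ge-b\}\times\{\sigma\ge0\}$ we define an $n\times n$ matrix and a determinant by
\[
M_\ep(\La,\sigma)=J^*R_\ep(\La,\sigma)J,\qquad D_\ep=\det(\Id-M_\ep).
\]
Both are uniformly bounded. The map $\bfc\mapsto RJ\bfc$ is an isomorphism from $\ker(\Id-M_\ep)$ onto $\ker(\La-A)$, with inverse $J^*$. If $D_\ep\ne0$, direct multiplication shows that
\begin{equation}\label{wood}
(\La-A)^{-1}=R+RJ(\Id-M_\ep)^{-1}J^*R,\qquad\text{so}\qquad\|(\La-A)^{-1}\|_{B(Y)}\lesssim|D_\ep|^{-1}.
\end{equation}
Finally, by the Weinstein--Aronszajn formula \cite[Theorem IV.6.2]{Kato}, the order of a zero of $D_\ep(\cdot,\sigma)$ equals its algebraic multiplicity as an eigenvalue of $A_\ep(\sigma)$.

\subsection{The KP-II limit}

\begin{prop}\label{prop-limit}
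The matrix $M_0$ is continuous on $\Pi$ and tends to $0$ at infinity. Moreover, $M_\ep\to M_0$ uniformly on $\Pi$ as $\ep\to0$.
\end{prop}

\begin{proof}
Compactify $\Pi$ by one point and set $M_0(\infty)=0$. It suffices to prove that $M_{\ep_k}(\La_k,\sigma_k)$ tends to the value of $M_0$ at the limit point, whenever $0<\ep_k\to0$ and $(\La_k,\sigma_k)$ converges in $\Pi\cup\{\infty\}$. Continuity of $M_0$ then follows by a diagonal argument, and uniformity by compactness. We may pass to subsequences.

Fix $\bfc\in\C^n$ and let $U_k=R_{\ep_k}(\La_k,\sigma_k)J\bfc$, so that
\begin{equation}\label{eqk}
\La_kU_k-A_{\ep_k}(\sigma_k)U_k+JJ^*U_k=J\bfc .
\end{equation}
By \eqref{Rbound}, $N(U_k)$ is bounded. We may therefore assume that the profiles $g_k$ converge weakly in $H^1_\al$ to some $g$. The definition of $N$, together with \eqref{P1} applied to $\Phi_k-\p_x^{-1}g_k$, gives
\begin{equation}\label{close}
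\|u_k-g_k\|+\|\phi_k-\p_x^{-1}g_k\|+\|\Phi_k-\p_x^{-1}g_k\|_\Om+\|\p_x\Phi_k-g_k\|_\Om\to0 .
\end{equation}
In particular $M_{\ep_k}\bfc=J^*U_k\to J_0^*g$, and we have to identify $g$.

The quantity $\sqrt{\sigma_k}\|\Phi_k\|_\Om\le N(U_k)$ is bounded. If $\sigma_k\to\infty$, it follows from \eqref{close} that $g=0$, as required. Suppose now that $\sigma_k\to\sigma<\infty$, and let $\pi U=\frac12(u+\phi')$. By \eqref{close}, $\pi U_k\to g$ in the sense of distributions. We claim that, in the same sense,
\begin{equation}\label{claim}
\pi A_{\ep_k}(\sigma_k)U_k\to A_0(\sigma)g .
\end{equation}
Dropping the index $k$, we have
\[
2\pi AU=\Big(\frac{d-w}{\ep^2}\,u\Big)'+\Big(\frac{d-h}{\ep^2}\,\phi'\Big)'+\frac{\cG\phi+(h\phi')'}{\ep^2}.
\]
The two coefficients converge in $W^{1,\infty}$ to $1-\Theta$ and $-2\Theta$. So the sum of the first two terms tends to $g'-3(\Theta g)'$. For the third, take $\chi\in C_c^\infty(\R)$ and extend it to $\Om$ by $\Xi=\chi+\frac12\ep^2\omega\chi''$, where $\omega=h^2-z^2$. Green's formula \eqref{green} gives
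\[
\int_\R\chi\,\cG\phi=\int_\Om\big(\Phi_x\chi'-z\Phi_z\chi''\big)+\ep^2\int_\Om\Big(\tfrac12\Phi_x(\omega\chi'')_x+\sigma\Phi\,\Xi\Big).
\]
The field $(\chi',-z\chi'')$ is divergence free, so the first integral on the right is the boundary term $-\int_\R\phi\,(h\chi')'$. By \eqref{close} and $\frac12\int_0^1(1-z^2)\dd z=\frac13$, the second integral tends to $\int_\R(\frac13g\chi'''+\sigma\chi\,\p_x^{-1}g)$. Thus the third term tends to $-\frac13g'''+\sigma\p_x^{-1}g$, and \eqref{claim} is proved.

Now apply $\pi$ to \eqref{eqk}, noting that $\pi J_\ep=J_0$. If $|\La_k|\to\infty$, we divide by $\La_k$ and find $g=0$. If $\La_k\to\La$, we find
\[
\big(\La-A_0(\sigma)+J_0J_0^*\big)g=J_0\bfc .
\]
Since $g\in H^1_\al$, this equation shows that $g\in H^3_\al$. Hence $g=R_0(\La,\sigma)J_0\bfc$ and $J_0^*g=M_0(\La,\sigma)\bfc$.
\end{proof}

\begin{cor}\label{cor}
Let $\Sigma$ be a closed subset of $\Pi$ containing none of the points $(\La_0(\he),\he^2)$, $\he\in\R$. Then, for all sufficiently small $\ep$, the resolvent $(\La-A_\ep(\sigma))^{-1}$ exists on $\Sigma$ and is bounded there independently of $\ep$.
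\end{cor}

\begin{proof}
By Lemma \ref{lem-KP}, $D_0$ has no zero on $\Sigma$. It is continuous and tends to $1$ at infinity, so $\inf_\Sigma|D_0|>0$. Now use Proposition \ref{prop-limit} and \eqref{wood}.
\end{proof}

\section{Resonant modes and uniform resolvent estimate}\label{sec-proofs}

\subsection{Dependence on the transverse frequency}\label{sec-dep}
We display the parameter $\sigma$ as a subscript. Besides $\sigma\ge0$, we now allow complex values with $|\sigma|<1$. For these we use the norm of $Y$ at $\sigma=0$; by \eqref{norms}, the norms for $0\le\sigma\le1$ are uniformly equivalent. The form $\cE_\sigma=\cE_0+\ep^2\sigma\langle\cdot,\cdot\rangle_\Om$ is still coercive on $\cV$, by \eqref{P2}. Hence $\cH_\sigma$ is holomorphic in $|\sigma|<1$, and $\|\cH_\sigma\phi\|_\Om\lesssim\|\cH_0\phi\|_\Om$. With Lemma \ref{lem-press}, this gives $\|\cH_\sigma\phi\|_\Om\lesssim\|\phi\|$ for all the allowed values of $\sigma$.

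Let $F^\vee$ denote the reflection of a function $F$ in $x$. Since $h$ is even, Green's second identity gives
\begin{equation}\label{green2}
\int_\R\big(\psi^\vee\,\cG_\sigma\phi-\phi\,(\cG_{\sigma'}\psi)^\vee\big)=\ep^2(\sigma-\sigma')\int_\Om(\cH_\sigma\phi)(\cH_{\sigma'}\psi)^\vee,\qquad\phi,\psi\in H^{3/2}_\al .
\end{equation}
The case $\sigma=\sigma'$ shows that the left side equals $\int_\R\psi^\vee(\cG_\sigma-\cG_{\sigma'})\phi$. Therefore $\|(\cG_\sigma-\cG_{\sigma'})\phi\|\lesssim\ep^2|\sigma-\sigma'|\|\phi\|$. In particular $A_\ep(\sigma)-A_\ep(0)$ is a bounded operator, continuous in $\sigma\ge0$ and holomorphic in $|\sigma|<1$, and
\begin{equation}\label{analytic}
\|A_\ep(\sigma)-A_\ep(0)\|_{B(Y)}\lesssim|\sigma| .
\end{equation}
The same is obviously true for $\ep=0$.

\subsection{Proof of Theorem \ref{thm-modes}}
\emph{Step 1: there are two eigenvalues.} Choose $\he_1$ so that $|\La_0(\he)|<b/4$ for $|\he|\le\he_1$. Corollary \ref{cor} gives
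\begin{equation}\label{outside}
\|(\La-A_\ep(\sigma))^{-1}\|_{B(Y)}\lesssim1\qquad\text{for }\Re\La\ge-b,\quad|\La|\ge b/4,\quad0\le\sigma\le\he_1^2 .
\end{equation}
By Lemma \ref{lem-KP}, $D_0(\cdot,0)$ has exactly two zeros, counted with multiplicity, in the disc $|\La|<b/4$. By continuity, so does $D_0(\cdot,\sigma)$ for $0\le\sigma\le\he_1^2$. By Rouch\'e's theorem, so does $D_\ep(\cdot,\sigma)$ for small $\ep$.

\smallskip
\emph{Step 2: both vanish at $\sigma=0$.} Consider the bounded nondegenerate bilinear form
\[
[U,\tilde U]=\int_\R\big(u\,\tilde\phi^\vee+\phi\,\tilde u^\vee\big)
\]
on $Y$. By \eqref{green2} and the evenness of $d$ and $w$, we have $[AU,\tilde U]=[U,A\tilde U]$. This identity gives the assertion about adjoint eigenvectors. By \eqref{transl}, the vector $U^1=(\theta_\ep',v_\ep)$ lies in the kernel of $A_\ep(0)$, and $[U^1,U^1]=0$ by parity. The nonzero functional $[\,\cdot\,,U^1]$ thus vanishes on $U^1$ and on the range of $A_\ep(0)$. If $0$ were an algebraically simple eigenvalue, $U^1$ and this range would span $Y$. So $0$ is a double eigenvalue.

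\smallskip
\emph{Step 3: expansion of the eigenvalues.} By \eqref{Rbound}, \eqref{analytic} and a Neumann series, $R_\ep$ and $M_\ep$ extend holomorphically, with uniform bounds, to a bidisc $|\La|<b$, $|\sigma|<\sigma_1$ independent of $\ep$. By Proposition \ref{prop-limit} and Vitali's theorem, $M_\ep\to M_0$ locally uniformly there. After decreasing $\sigma_1$, the function $D_\ep(\cdot,\sigma)$ still has two zeros inside the circle $|\La|=b/4$ and none on it.

The power sums of these zeros are the integrals of $(2\pi i)^{-1}\La^j\p_\La D_\ep/D_\ep$ over the circle. They are holomorphic in $\sigma$ and converge as $\ep\to0$. They are real for real $\sigma$, because $A$ and $J$ are real, and they vanish at $\sigma=0$ by Step 2. The two zeros are therefore the roots of
\[
\big(\La+\sigma s_\ep(\sigma)\big)^2+\sigma p_\ep(\sigma)=0,
\]
where $s_\ep$ and $p_\ep$ are holomorphic, are real on the real axis, and converge locally uniformly to $s_0$ and $p_0$. Lemma \ref{lem-KP} gives $p_0(0)=1/3$ and $s_0(0)=2/(3\sqrt3)$. After decreasing $\he_1$, independently of $\ep$, the eigenvalues of $A_\ep(\he^2)$ are thus $\La_\ep(\pm\he)$, where
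\[
\La_\ep(\he)=i\he\sqrt{p_\ep(\he^2)}-\he^2s_\ep(\he^2).
\]
The function $\lambda(\eta)=\ep^3\La_\ep(\eta/\ep^2)$ has all the stated properties.

\smallskip
\emph{Step 4: the eigenvectors.} By Lemma \ref{lem-KP}, the kernel of $\Id-M_0(0,0)$ is a line. Hence a fixed column $\bfc_\ep(\La,\sigma)$ of the adjugate matrix of $\Id-M_\ep(\La,\sigma)$ is nonzero for all small $(\ep,\La,\sigma)$. The function $W(\La,\sigma)=R_\ep J\bfc_\ep$ is holomorphic, and it is real for real arguments. After a last decrease of $\he_1$, the vector $W(\La_\ep(\he),\he^2)$ is an eigenvector for $\La_\ep(\he)$. Its expansion is
\[
W(0,0)+i\he\sqrt{p_\ep(0)}\,\p_\La W(0,0)+O(\he^2).
\]
Undoing the scaling completes the proof. \qed

\subsection{Proof of Theorem \ref{thm-main}}
Constants may now depend on $\he_0$. Choose $\beta_0\in(0,b]$ so that $\Re\La_0(\he)<-\beta_0$ for $|\he|\ge\he_0$. By Corollary \ref{cor}, $(\La-A)^{-1}$ is uniformly bounded for $\Re\La\ge-\beta_0$ and $\sigma\ge\he_0^2$. For $\sigma>\he_0^2$ we set $Q=\Id$. For $0\le\sigma\le\he_0^2$ we set
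\[
Q=\Id-\frac1{2\pi i}\oint_{|\La|=b/4}(\La-A)^{-1}\dd\La ,
\]
which is uniformly bounded by \eqref{outside}. In this case $(\La-A)^{-1}Q$ extends holomorphically to the disc $|\La|\le b/4$, so the maximum principle extends the bound \eqref{outside} to the disc. We conclude that
\begin{equation}\label{final}
\|(\La-A)^{-1}\|_{B(QY)}\lesssim1\qquad\text{for }\Re\La\ge-\beta_0,\quad\sigma\ge0,\quad0<\ep\le\ep_0 .
\end{equation}

The Gearhart--Pr\"uss theorem \cite{Ge,Pr} states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is bounded in the open right half-plane. We apply it to the Hilbert direct sum, over all $\ep\in(0,\ep_0]$ and $\sigma\ge0$, of the operators $(A+\beta_0)|_{QY}$. This sum generates a strongly continuous semigroup by \eqref{growth}, and it satisfies the hypothesis by \eqref{final}. Hence $\|e^{tA}Q\|_{B(Y)}\lesssim e^{-\beta_0t}$, uniformly in $\ep$ and $\sigma$.

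Finally, $A$ and $Q$ are the rescaled forms of $\ep^{-3}L$ and $\mathbb Q$ at frequency $\eta$. The resolvents, semigroups and projections depend measurably on $\eta$, by Section \ref{sec-dep}. Plancherel's theorem in $y$ and \eqref{growth} show that $L$ generates a strongly continuous semigroup on $X_a$, and the two bounds just proved become \eqref{res} and \eqref{sg}. \qed

\appendix

\section{Eigenvalues of the linearized KP-II operator}\label{app}

We prove Lemma \ref{lem-KP} by solving the eigenvalue equation explicitly, in the manner of \cite{APS}. Suppose that $A_0(\he^2)g=\La g$, with $0\ne g\in H^3_\al$ and $\Re\La\ge-\al/3$. Put
\[
s=\frac{\sqrt3}2x,\qquad\al'=\frac{2\al}{\sqrt3}\in(0,2),\qquad\mu=\frac{16}{\sqrt3}\La,\qquad\nu=\frac43\he .
\]
In the variable $s$, the function $y=\p_s^{-2}g$ belongs to $H^5_{\al'}$ and solves
\begin{equation}\label{ode}
y''''-4y''+12\sech^2(s)\,y''+\mu y'-3\nu^2y=0 .
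\end{equation}

The characteristic polynomial at infinity is $P(k)=k^4-4k^2+\mu k-3\nu^2$. By \eqref{symb}, it has no root on the line $\Re k=-\al'$ as long as $\Re\La\ge-\al/3$. When $\mu\to+\infty$, one root tends to $0$ and the other three are asymptotic to the cube roots of $-\mu$. So exactly one root $k$, counted with multiplicity, satisfies $\Re k<-\al'$. By the persistence of exponential dichotomies under perturbations that vanish at infinity \cite[Lecture 4]{Co}, the solutions of \eqref{ode} that lie in $H^3_{\al'}(0,\infty)$ form a line. This proves geometric simplicity.

Let $S=\sech^2s$. Using $P(k)=0$, $S'=-2S\tanh s$ and $S''=4S-6S^2$, one finds that the left side of \eqref{ode}, evaluated at $e^{ks}(c_1+c_2\tanh s)$, equals
\[
e^{ks}S\,\big(12k^2c_1+(4k^3+8k+\mu)c_2\big).
\]
The line of solutions is therefore spanned by
\[
y=e^{ks}\big(4k^3+8k+\mu-12k^2\tanh s\big).
\]
Since $\Re k<-\al'$, this function belongs to $L^2_{\al'}(\R)$ only if the factor in parentheses vanishes at $-\infty$, that is, only if $\mu=-4k(k+1)(k+2)$. Then $P(k)=0$ becomes $k^2(k+2)^2=-\nu^2$, so $(k+1)^2=1\pm i\nu$. As $\Re k<0$ and $\Re\sqrt{1\pm i\nu}\ge1$, we obtain
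\[
k=-1-\sqrt{1\pm i\nu},\qquad\mu=\pm4i\nu\sqrt{1\pm i\nu}.
\]
This means that $\La=\La_0(\pm\he)$. Conversely, for these values of $k$ and $\mu$, the solution $y$ is a multiple of $e^{-\sqrt{1\pm i\nu}\,s}\sech s$, which lies in $H^5_{\al'}$ when $\nu$ is small.

Finally, $A_0(0)=\frac12\p_x\mathcal L$ with $\mathcal L=1-\frac13\p_x^2-3\Theta$. The equation $\Theta-\frac13\Theta''=\frac32\Theta^2$ gives $\mathcal L\Theta'=0$ and $\mathcal L\Theta_1=-\Theta$, where $\Theta_1=\Theta+\frac12x\Theta'$. Hence $\Theta'$ and $-2\Theta_1$ form a Jordan chain. It cannot be continued, because $\int\Theta\,A_0(0)g=0$ for every $g\in H^3_\al$, whereas $\int\Theta\Theta_1=\frac34\int\Theta^2\ne0$. The algebraic multiplicity of $0$ is therefore two. \qed

\begin{thebibliography}{99}

\bibitem{AIT} T. Alazard, M. Ifrim and D. Tataru, \emph{A Morawetz inequality for water waves}, Amer. J. Math. 144 (2022); arXiv:1806.08443.

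\bibitem{APS} J. C. Alexander, R. L. Pego and R. L. Sachs, \emph{On the transverse instability of solitary waves in the Kadomtsev--Petviashvili equation}, Phys. Lett. A 226 (1997), 187--192.

\bibitem{Beale} J. T. Beale, \emph{The existence of solitary water waves}, Comm. Pure Appl. Math. 30 (1977), 373--389.

\bibitem{Co} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{FH} K. O. Friedrichs and D. H. Hyers, \emph{The existence of solitary waves}, Comm. Pure Appl. Math. 7 (1954), 517--550.

\bibitem{Ge} L. Gearhart, \emph{Spectral theory for contraction semigroups on Hilbert space}, Trans. Amer. Math. Soc. 236 (1978), 385--394.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{MM} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. 157 (2001), 219--254.

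\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022), 247--413.

\bibitem{Miz} T. Mizumachi, \emph{Stability of line solitons for the KP-II equation in $\R^2$}, Mem. Amer. Math. Soc. 238 (2015), no. 1125; arXiv:1303.3532.

\bibitem{MPQ} T. Mizumachi, R. L. Pego and J. R. Quintero, \emph{Asymptotic stability of solitary waves in the Benney--Luke model of water waves}, Differential Integral Equations 26 (2013); arXiv:1202.0450.

\bibitem{MS} T. Mizumachi and Y. Shimabukuro, \emph{Asymptotic linear stability of the Benney--Luke equation in 2D}, arXiv:1701.03390.

\bibitem{PS} R. L. Pego and S.-M. Sun, \emph{Asymptotic linear stability of solitary water waves}, Arch. Ration. Mech. Anal. 222 (2016), 1161--1216; arXiv:1009.0494.

\bibitem{PW} R. L. Pego and M. I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. 164 (1994), 305--349.

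\bibitem{Pr} J. Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. 284 (1984), 847--857.

\bibitem{RS} F. Rousset and C. Sun, \emph{Transverse linear stability of one-dimensional solitary gravity water waves}, arXiv:2402.11115.

\bibitem{RS2} F. Rousset and C. Sun, \emph{Transverse asymptotic stability of line solitary waves for the ionic Euler--Poisson system}, arXiv:2507.23572.

\bibitem{RT} F. Rousset and N. Tzvetkov, \emph{Transverse instability of the line solitary water-waves}, Invent. Math. 184 (2011), 257--388.

\bibitem{Ya} Y. Yamazaki, \emph{Linear asymptotic stability of line solitary waves in two-dimensional Fermi--Pasta--Ulam lattices}, arXiv:2612.03489.

\end{thebibliography}

\end{document}
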